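\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\fq{{\mathfrak q}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\let\phi=\varphi

\begin{document}

\title[McAdam's theorem for divisorial filtrations]{An elementary proof of McAdam's theorem for divisorial filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Cutkosky's extension of a theorem of McAdam: a $\QQ$-divisorial filtration $\{I_n\}$ of an equidimensional Noetherian local ring $R$ has analytic spread $\dim R$ exactly when the maximal ideal is associated to $R/I_n$ for some $n$, and then it is associated for all large $n$. The proof computes a single affine chart of the blowup of the filtration, and needs only the Krull--Akizuki theorem and basic dimension theory. It does not use resolutions, alterations, completion, excellence, ample divisors or the dimension theory of subalgebras of affine algebras.
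\end{abstract}

\maketitle

\section{Introduction}

\subsection{Filtrations and their Analytic Spread}

Throughout, local rings are Noetherian, and $m_R$ is the maximal ideal of a local ring $R$. A graded filtration $\mathcal I=\{I_n\}$ of $R$ is a chain of ideals $R=I_0\supset I_1\supset\cdots$ with $I_mI_n\subset I_{m+n}$. Its Rees algebra and its analytic spread (\cite{CS}) are
$$
R[\mathcal I]=\sum_{n\ge 0}I_nt^n\subset R[t]\qquad\mbox{and}\qquad \ell(\mathcal I)=\dim R[\mathcal I]/m_RR[\mathcal I].
$$
The powers of an ideal $I$ give the usual analytic spread $\ell(I)$. In general $R[\mathcal I]$ is not Noetherian, and this is what makes lower bounds on $\ell(\mathcal I)$ difficult.

\subsection{Cutkosky's extension of McAdam's theorem}

For ideals, maximal analytic spread is detected by associated primes.

\begin{Theorem}[\cite{McA}, {\cite[Theorem 5.4.6]{HS}}]\label{ThmMcA}
An ideal $I$ of a formally equidimensional local ring $R$ has $\ell(I)=\dim R$ exactly when $m_R$ is associated to $R/\overline{I^n}$ for some $n$.
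\end{Theorem}

Cutkosky extended Theorem \ref{ThmMcA} to filtrations which are cut out by finitely many divisorial valuations (Definition \ref{DefDiv}). Our purpose is to give a simpler proof of his result.

\begin{Theorem}\label{ThmMain}
Suppose that $R$ is an equidimensional local ring and that $\mathcal I=\{I_n\}$ is a $\QQ$-divisorial filtration of $R$ with $I_1\ne R$. The following conditions are equivalent.
\begin{enumerate}
\item[1)] $\ell(\mathcal I)=\dim R$.
\item[2)] $m_R\in \Ass(R/I_n)$ for all sufficiently large $n$.
\item[3)] $m_R\in \Ass(R/I_n)$ for some $n>0$.
\end{enumerate}
\end{Theorem}

This is \cite[Theorem 1.5]{C3}, without the assumption made there that $R$ is essentially of finite type over an excellent local ring of dimension at most three. The condition $I_1\ne R$ is tacit in \cite{C3}. It excludes only the constant filtration $I_n=R$, which has analytic spread $1$ and satisfies neither 2) nor 3).

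For domains, 1) implies 2) is due to Cutkosky and Sarkar \cite[Theorem 1.4]{CS}. The hard implication is 3) implies 1). It was proven in \cite{C1} for two dimensional normal excellent local rings, by Zariski decomposition, and in \cite{C2} for excellent local domains over which resolution of singularities is available. The proof in \cite{C3} reduces to that of \cite{C2} by means of regular alterations.

The closest work to ours is Cutkosky's recent paper \cite{C4}, where the theorem is first proven in the above generality. There one takes a valuation $v$ with center $m_R$ from an irredundant presentation of $\mathcal I$, and passes to a quotient of the completion of $R$ in order to have an excellent ring. A normal projective model and an ample divisor on it are then used to embed the associated graded ring of $v$ in a finitely generated section ring. Next, $\dim R$ algebraically independent elements are constructed in a quotient of $R[\mathcal I]/m_RR[\mathcal I]$ which lies in this graded ring. A theorem of Kemper and Trung \cite{KT} on subalgebras of affine algebras finally gives the bound on Krull dimension.

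\subsection{The method of proof}

We start from the same valuation $v$, but need none of these four steps. Suppose for the moment that $R$ is a domain, and let $V$ be the valuation ring of $v$. Our main observation is that for a suitable $f\in m_R$, one of the standard affine charts of $\Proj(R[\mathcal I])$ has coordinate ring \emph{equal} to
$$
R[1/f]\cap V.
$$
The other valuations of $\mathcal I$ have disappeared from this ring. After one explicit element is inverted, it is integral over a finitely generated $R$-algebra, so its closed fiber can be measured by ordinary dimension theory (Proposition \ref{PropChart}).

The remaining parts of the argument are known, and we include them to make the proof complete. Lemma \ref{LemmaBound} is from \cite{CS}. In Section \ref{SecProof}, the use of powers of an element which witnesses irredundancy, the deduction of condition 2), and the reduction modulo an element in Case 1 are as in \cite{C4}. This reduction is also the usual way to prove Burch's inequality \cite{Bu} for ideals.

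We end by determining what happens for real coefficients (Proposition \ref{PropReal}). This is not used in the proof of Theorem \ref{ThmMain}.

\section{Filtrations and Divisorial Valuations}

\subsection{Definitions and classical results}

Let $D$ be a Noetherian domain, and let $v$ be a valuation of its quotient field whose valuation ring $(V,m_V)$ contains $D$. The center of $v$ is $\mathfrak p=m_V\cap D$, and $v$ is a divisorial valuation of $D$ if $V/m_V$ has transcendence degree $\hgt\mathfrak p-1$ over the residue field of $D_{\mathfrak p}$. Such a valuation is discrete (\cite[Theorem 9.3.2]{HS}), and we take its value group to be $\ZZ$. If $D=R/P$, we also regard $v$ as a function on $R$ which is $\infty$ exactly on $P$. Its center on $R$ is the prime ideal $\{h\in R\mid v(h)>0\}$.

\begin{Definition}\label{DefDiv}
A filtration $\mathcal I=\{I_n\}$ of a local ring $R$ is $\RR$-divisorial if
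\begin{equation}\label{eqPres}
I_n=\{h\in R\mid v_i(h)\ge n\lambda_i\mbox{ for }1\le i\le r\}\quad\mbox{for all }n,
\end{equation}
where $\lambda_i\in\RR_{\ge 0}$ and $v_i$ is a divisorial valuation of $R/P_i$, for minimal primes $P_1,\ldots,P_r$ of $R$ which need not be distinct. It is $\QQ$-divisorial if the $\lambda_i$ can be taken to be rational.
\end{Definition}

The presentation (\ref{eqPres}) is irredundant if omitting any one index changes some $I_n$. Every presentation becomes irredundant after some indices are omitted, and then all $\lambda_i$ are positive.

We freely use that integral extensions satisfy incomparability and preserve dimension, and that the dimension of a finitely generated domain over a field is its transcendence degree. We also need three textbook results.

\begin{enumerate}
\item[(A)] (The dimension inequality, \cite[Theorem 15.5]{Ma}.) If $D$ is a local domain, $A$ is a finitely generated $D$-subalgebra of its quotient field, and $\fq$ is a prime of $A$ lying over $m_D$, then
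$\hgt \fq+\trdeg_{D/m_D}A/\fq\le\dim D$.
\item[(B)] (Krull--Akizuki, \cite[Theorem 11.7 and its Corollary]{Ma}.) The integral closure of a one dimensional local domain in its quotient field is a Dedekind domain with finitely many maximal ideals.
\item[(C)] (\cite[Proposition 5.1.6]{HS}.) A proper ideal $I$ of a local ring $R$ has $\ell(I)\le\dim R$.
\end{enumerate}

\begin{Lemma}[{\cite[Lemma 3.6]{CS}}]\label{LemmaBound}
A graded filtration $\mathcal I$ of a local ring $R$ with $I_1\ne R$ has $\ell(\mathcal I)\le\dim R$.
\end{Lemma}

\begin{proof}
Take a strict chain of primes of length $e$ in $R[\mathcal I]$, all containing $m_R$. It remains strict in a subalgebra generated by finitely many homogeneous elements $F_1,\ldots,F_s$ of positive degree. If $n$ is a common multiple of their degrees, then $R[I_nt^n][F_1,\ldots,F_s]$ is integral over $R[I_nt^n]$. By incomparability the chain remains strict in $R[I_nt^n]$, so $e\le\ell(I_n)\le\dim R$ by (C).
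\end{proof}

\subsection{The ring $D[1/f]\cap V$}

The next proposition concerns a single valuation, and involves no filtration. The first two steps of its proof are classical in nature. Step 1 is the usual argument that a divisorial valuation is discrete, and Step 2 is the common denominator test for integrality.

\begin{Proposition}\label{PropChart}
Suppose that $D$ is a local domain of dimension $d$, that $v$ is a divisorial valuation of $D$ with center $m_D$ and valuation ring $V$, and that $0\ne f\in m_D$. Let $T=D[1/f]\cap V$. Then $\dim T/m_DT\ge d-1$.
\end{Proposition}

\begin{proof}
Choose $z_1,\ldots,z_{d-1}\in V$ whose residues are algebraically independent over $k=D/m_D$, and let $A=D[z_1,\ldots,z_{d-1}]$. We will enlarge $A$ twice, each time by adjoining one element of $V$. At each stage $\fq$ denotes $m_V\cap A$.

\smallskip
\noindent{\bf Step 1.} \emph{We may assume that $V$ is integral over $A_{\fq}$.}
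The prime $\fq$ contains $f\neq 0$, so it has height one by (A). Let $B\subset V$ be the integral closure of $A_{\fq}$. By (B), the localization of $B$ at $m_V\cap B$ is a discrete valuation ring. It is dominated by $V$, so it equals $V$. Thus $V=B[1/s]$, where $s\in B\setminus m_V$ is chosen in each of the finitely many other maximal ideals of $B$. Now adjoin $1/s$ to $A$.

\smallskip
\noindent{\bf Step 2.} \emph{We may assume that every element of $T$ is integral over $A$.}
The finitely generated $A$-module $(fA_{\fq}\cap A)/fA$ vanishes at $\fq$, so it is killed by some $u\in A\setminus\fq$. Adjoin $1/u$ to $A$. This does not change $A_{\fq}$, and now $fA_{\fq}\cap A=fA$. In other words, if $x\in A_{\fq}$ and $fx\in A$, then $x\in A$. Applying this repeatedly gives
\begin{equation}\label{eqCap}
A[1/f]\cap A_{\fq}=A.
\end{equation}
Let $x\in T$. By Step 1, $A_{\fq}[x]$ is a finite $A_{\fq}$-module, so there is $0\ne b\in A$ with $bx^j\in A_{\fq}$ for all $j\ge 0$. These elements also lie in $A[1/f]$, so they lie in $A$ by (\ref{eqCap}). Hence $A[x]\subset b^{-1}A$. As $A$ is Noetherian, $x$ is integral over $A$.

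\smallskip
\noindent{\bf Step 3.} \emph{The dimension count.}
Write $A=D[b_1/c,\ldots,b_p/c]$ with $b_j,c\in D$, and let
$$
g=c^{v(f)}/f^{v(c)}.
$$
Then $v(g)=0$ and $g\in T$. Since $v(f)\ge 1$, each $gb_j/c$ lies in $D[1/f]$ as well as in $V$, so it lies in $T$. Thus $A[1/g]\subset T[1/g]\subset V$, and the first inclusion is integral by Step 2. Denote images in $V/m_V$ by bars. The domain $\overline A[1/\overline g]$ is finitely generated over $k$, and has transcendence degree $d-1$ since it contains the $\overline z_j$. Therefore
$$
\dim T/m_DT\ge\dim \overline T\ge\dim\overline T[1/\overline g]=\dim \overline A[1/\overline g]=d-1.
$$
\end{proof}

\section{Associated primes and analytic spread}\label{SecProof}

\subsection{Proof of Theorem \ref{ThmMain}}

Let $d=\dim R$, and take an irredundant presentation (\ref{eqPres}) of $\mathcal I$ with rational coefficients. We have $r\ge 1$ since $I_1\ne R$, and so $d\ge 1$, since the center of a divisorial valuation has positive height. Put $w_i=v_i/\lambda_i$, so that
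$$
I_n=\{h\in R\mid w_i(h)\ge n\mbox{ for all }i\}.
$$
We show that 1), 2) and 3) all fail if no $v_i$ has center $m_R$, and that they all hold otherwise.

\medskip
\noindent{\bf Case 1.} \emph{No $v_i$ has center $m_R$.}
By prime avoidance there is $x\in m_R$ outside the centers of the $v_i$ and outside the minimal primes of $R$. Then $w_i(x)=0$ for all $i$, so $I_n:x=I_n$ for all $n$. Thus 2) and 3) fail. Also $I_n\cap xR=xI_n$, so $R[\mathcal I]/xR[\mathcal I]$ is the Rees algebra of the filtration $\mathcal I'=\{I_n(R/xR)\}$. By Lemma \ref{LemmaBound},
$$
\ell(\mathcal I)=\ell(\mathcal I')\le \dim R/xR<d,
$$
so 1) fails.

\medskip
\noindent{\bf Case 2.} \emph{Some $v_i$, say $v_1$, has center $m_R$.}
By irredundancy there are $f_0\in R$ and $N$ with $w_1(f_0)<N$ and $w_i(f_0)\ge N$ for $i\ge 2$. Let $y\in m_R\setminus P_1$. For large $e$ we have $0<w_1(yf_0^e)<eN$, while $w_i(yf_0^e)\ge eN$ for $i\ge 2$. Since $\lambda_1$ is rational, a suitable power $f$ of $yf_0^e$ satisfies
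\begin{equation}\label{eqf}
w_1(f)=a\in\ZZ_{>0}\qquad\mbox{and}\qquad w_i(f)\ge a+1\mbox{ for }i\ge 2.
\end{equation}

We first prove 2), and hence 3). Let $n>a^2$, and let $e$ be the largest integer with $ea<n$. Then $e\ge a$, so $n\le ea+a\le e(a+1)$. By (\ref{eqf}), $w_1(f^e)<n$ and $w_i(f^e)\ge n$ for $i\ge 2$. The class of $f^e$ in $R/I_n$ is therefore nonzero, and it is killed by a power of $m_R$ because $v_1\ge 1$ on $m_R$. Thus $m_R\in\Ass(R/I_n)$.

We now prove 1). Let $\phi:R\rightarrow D=R/P_1$ be the projection, so that $\dim D=d$ and $0\ne\phi(f)\in m_D$. Let $V$ be the valuation ring of $v_1$. Put $S=R[\mathcal I]$ and $F=ft^a\in S$, and let $S_{(F)}$ be the degree zero part of $S[1/F]$. There is an $R$-algebra homomorphism
$$
S_{(F)}\rightarrow T=D[1/\phi(f)]\cap V,\qquad \frac{ht^{ae}}{F^e}\mapsto\frac{\phi(h)}{\phi(f)^e}\quad(h\in I_{ae}).
$$
\emph{This map is surjective.} Indeed, an element of $T$ has the form $\phi(h)/\phi(f)^e$ with $h\in R$, $e\ge 1$ and $w_1(h)\ge ae$. Let $j=ae$. By (\ref{eqf}),
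$$
w_1(hf^j)\ge a(e+j)\qquad\mbox{and}\qquad w_i(hf^j)\ge (a+1)j=a(e+j)\mbox{ for }i\ge 2.
$$
So $hf^j\in I_{a(e+j)}$, and our element is the image of $hf^jt^{a(e+j)}/F^{e+j}$.

By Proposition \ref{PropChart}, the ring $S_{(F)}/m_RS_{(F)}=(S/m_RS)_{(F)}$ thus has a chain of primes of length $d-1$. As for any graded ring, its primes correspond, preserving inclusions, to the homogeneous primes of $S/m_RS$ which do not contain $F$ (\cite[Proposition II.2.5]{H}). The homogeneous maximal ideal of $S/m_RS$ contains all of these primes and also contains $F$, so it extends the chain to one of length $d$. Hence $\ell(\mathcal I)\ge d$, and equality holds by Lemma \ref{LemmaBound}. \qed

\begin{Remark}
Equidimensionality was used only to know that $\dim R/P_1=d$. The proof therefore applies to any local ring, provided that $\dim R/P_i=\dim R$ for the primes $P_i$ in (\ref{eqPres}). This is the form in which the theorem is stated in \cite[Theorem 1.2]{C4}.
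\end{Remark}

\subsection{Real coefficients}

Theorem \ref{ThmMain} is false for $\RR$-divisorial filtrations (\cite[Example 1.5]{C2}). A small addition to the above proof shows exactly how much rationality is needed.

\begin{Proposition}\label{PropReal}
Suppose that $R$ is an equidimensional local ring and that (\ref{eqPres}) is an irredundant presentation of an $\RR$-divisorial filtration $\mathcal I$ with $I_1\ne R$. Then $\ell(\mathcal I)=\dim R$ if and only if there is an $i$ such that $v_i$ has center $m_R$ and $\lambda_i\in\QQ$.
\end{Proposition}

\begin{proof}
Case 2 used the rationality of $\lambda_1$ only, so the condition is sufficient. Suppose that it fails. Choose $x\in m_R$ outside the minimal primes of $R$ and outside those centers which are not $m_R$, and let $w_i$ and $\mathcal I'$ be as above. Suppose that $n>0$ and $h=xh'\in I_n$ with $h'\in R$. If the center of $v_i$ is not $m_R$, then $w_i(h')=w_i(h)\ge n$. If it is $m_R$, then $w_i(h)>n$ since $\lambda_i$ is irrational. Thus for large $e$ we have $h'h^{e-1}\in I_{ne}$, and so $(ht^n)^e\in xR[\mathcal I]$. It follows that the kernel $\sum_{n\ge0}(I_n\cap xR)t^n$ of the surjection $R[\mathcal I]\rightarrow (R/xR)[\mathcal I']$ lies in every prime which contains $m_R$. Hence $\ell(\mathcal I)=\ell(\mathcal I')<\dim R$ by Lemma \ref{LemmaBound}.
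\end{proof}

\end{document}
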